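\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.5in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\B}{\hat{\mathcal{B}}}

\title{A short proof of uniformization by Busemann functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Butler proved that a complete, roughly starlike, geodesic $\delta$-hyperbolic space becomes a uniform metric space after conformal deformation by $e^{-\e b}$, where $b$ is a Busemann function or a distance function, whenever this density satisfies the Gehring-Hayman inequality with some constant $M$. We give a short proof of this theorem from the definition of thin triangles. It treats both kinds of functions $b$ and all geodesics at once, and it gives the uniformity constant $\max\{M,e^{2\e\delta}\}$. The same estimates identify the boundary of the deformed space, and they verify the Gehring-Hayman hypothesis for small $\e$ and for CAT$(-1)$ spaces.
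\end{abstract}
\maketitle

\section{Introduction}

The purpose of this note is to give a short proof of Butler's uniformization theorem \cite[Theorem 1.4]{Bu20} and of the accompanying description of the boundary \cite[Theorem 1.6]{Bu20}. The subject begins with Bonk, Heinonen and Koskela \cite{BHK}, who turned a proper geodesic Gromov hyperbolic space into a bounded uniform space by means of a density decaying exponentially in the distance from a point. Butler replaced the distance by a Busemann function, so that the model for the deformed space is a half-plane rather than a disk. His theorem needs no properness and applies at every exponent for which the Gehring-Hayman inequality holds.

For small exponents, Zhou, Ponnusamy and Rasila \cite{ZPR} independently uniformized proper spaces by Busemann functions, without assuming rough starlikeness. Allu and Jose \cite{AJ24} extended this to complete length spaces, and Gao, Guo and He \cite{GGH26} have recently treated quasigeodesics in length spaces for densities built from distance functions. These two papers also concern small exponents. We work in Butler's setting of geodesic spaces and arbitrary exponents, and we compare the proofs after stating the results.

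We start with the definitions. A \emph{geodesic} is an isometric map from an interval $I \subset \R$, possibly open or unbounded, into a metric space. For a metric space $\Omega$ with completion $\bar{\Omega}$ we put $\p\Omega = \bar{\Omega}\setminus\Omega$. A curve $\gamma$ in $\Omega$ of finite length $\ell(\gamma)$ has endpoints $\gamma_{-},\gamma_{+} \in \bar{\Omega}$. The following is \cite[Definition 4.16]{Bu20}.

\begin{defn}\label{def:uniform}
Let $(\Omega,d)$ be incomplete and let $A \geq 1$. A curve $\gamma: I \to \Omega$ is \emph{$A$-uniform} if it has the following two properties.
\begin{enumerate}
\item If $\ell(\gamma) < \infty$ then $\ell(\gamma) \leq A\,d(\gamma_{-},\gamma_{+})$. If $\ell(\gamma) = \infty$ then $d(\gamma(r),\gamma(s)) \to \infty$ as $r \to \inf I$ and $s \to \sup I$.
\item For each $t \in I$, with $I_{\leq t} = I \cap (-\infty,t]$ and $I_{\geq t} = I \cap [t,\infty)$,
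\[
\min\{\ell(\gamma|_{I_{\leq t}}),\ell(\gamma|_{I_{\geq t}})\} \leq A\,\dist(\gamma(t),\p\Omega).
\]
\end{enumerate}
The space $\Omega$ is \emph{$A$-uniform} if every pair of its points is joined by such a curve.
\end{defn}

Throughout, $X$ is a geodesic metric space with distance $|xy|$. It is \emph{$\delta$-hyperbolic} if each point on a side of a geodesic triangle is within distance $\delta$ of one of the other two sides. We write $\p X$ for its Gromov boundary, which is recalled in Section \ref{subsec:boundary}.

Let $\mathcal{D}(X)$ consist of the functions $b(x) = |x\omega| + c$ with $\omega \in X$ and $c \in \R$. Let $\mathcal{B}(X)$ consist of the \emph{Busemann functions}
\[
b(x) = \lim_{t \to \infty}\,(|x\sigma(t)| - t) + c,
\]
where $\sigma:[0,\infty) \to X$ is a geodesic ray and $c \in \R$; here we let $\omega \in \p X$ be the point determined by $\sigma$. In both cases $\omega$ is the \emph{basepoint} of $b$, and we put $\p_{\omega}X = \p X \setminus \{\omega\}$. Every member of $\B(X) = \mathcal{B}(X) \cup \mathcal{D}(X)$ is a pointwise limit of members of $\mathcal{D}(X)$, and so is $1$-Lipschitz.

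\begin{defn}\label{def:GH}
Fix $b \in \B(X)$ and $\e > 0$, and set
\[
\rho(x) = e^{-\e b(x)}, \qquad \ell_{\e}(\gamma) = \int_{\gamma}\rho\,ds, \qquad d_{\e}(x,y) = \inf_{\gamma}\ell_{\e}(\gamma),
\]
where the infimum runs over the rectifiable curves from $x$ to $y$. We write $X_{\e} = (X,d_{\e})$. We call $\rho$ a \emph{GH-density with constant $M \geq 1$} if every geodesic $\gamma$ between two points $x,y \in X$ satisfies the Gehring-Hayman inequality
\begin{equation}\label{GH}
\ell_{\e}(\gamma) \leq M d_{\e}(x,y).
\end{equation}
\end{defn}

As usual, $\ell_{\e}(\gamma)$ is also the length of $\gamma$ in $X_{\e}$ \cite[Proposition A.7]{BHK}. We keep the symbol $d_{\e}$ for the metric on the completion $\bar{X}_{\e}$.

Finally, $X$ is \emph{$K$-roughly starlike} from $\omega$ if the geodesics issuing from $\omega$ (rays if $\omega \in X$, lines if $\omega \in \p X$) pass within distance $K$ of every point of $X$ and reach every point of $\p_{\omega}X$. All we will use is that one such ray or line exists.

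\begin{thm}\label{thm:uniform}
Let $X$ be a complete geodesic $\delta$-hyperbolic space, let $b \in \B(X)$ have basepoint $\omega$, and let $\e > 0$ be such that $\rho$ is a GH-density with constant $M$.
\begin{enumerate}
\item If $X$ is $K$-roughly starlike from $\omega$ for some $K$, then $X_{\e}$ is incomplete.
\item If $X_{\e}$ is incomplete, then every geodesic in $X$ is an $A$-uniform curve in $X_{\e}$ with
\[
A = \max\{M,e^{2\e\delta}\}.
\]
In particular $X_{\e}$ is $A$-uniform.
\item $X_{\e}$ is bounded if and only if $b \in \mathcal{D}(X)$.
\end{enumerate}
\end{thm}

This contains \cite[Theorem 1.4]{Bu20}, where $A$ is an unspecified function of $\delta$, $K$, $\e$ and $M$. The heart of the proof fits in one display. If $z$ divides a geodesic from $x$ to $y$ into segments $xz$ and $zy$, then
\begin{align*}
\e\min\{\ell_{\e}(xz),\ell_{\e}(zy)\} &\leq \min\{\rho(x)e^{\e|xz|},\rho(y)e^{\e|yz|}\} \\
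&\leq e^{2\e\delta}\rho(z) \leq e^{2\e\delta}\e\,\dist(z,\p X_{\e}).
\end{align*}
The first inequality holds because $b$ is $1$-Lipschitz, the second because triangles are thin, and the third because $X$ is complete.

The next theorem contains \cite[Theorem 1.6]{Bu20}. It says that $d_{\e}$ restricts to a \emph{visual metric} with parameter $\e$, that is, a metric biLipschitz to $e^{-\e(\xi|\zeta)_{b}}$. The Gromov product $(\xi|\zeta)_{b}$ is defined in Section \ref{subsec:boundary}.

\begin{thm}\label{thm:boundary}
Let $X$, $b$, $\omega$, $\e$ and $M$ be as in Theorem \ref{thm:uniform}, and put $\Lambda = Me^{2\e\delta}$. Sending a sequence that represents a point of $\p_{\omega}X$ to its limit in $\bar{X}_{\e}$ defines a bijection $\varphi:\p_{\omega}X \to \p X_{\e}$. For all $\xi,\zeta \in \p_{\omega}X$,
\[
d_{\e}(\varphi(\xi),\varphi(\zeta)) \leq \frac{2}{\e}\,e^{-\e(\xi|\zeta)_{b}} \leq \Lambda\, d_{\e}(\varphi(\xi),\varphi(\zeta)).
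\]
\end{thm}

No starlikeness is assumed here. In particular, part (2) of Theorem \ref{thm:uniform} applies exactly when $\p_{\omega}X \neq \emptyset$.

\begin{ex}
For a complete tree we may take $\delta = 0$ and $M = 1$ at every exponent. Then $A = \Lambda = 1$, and both inequalities in Theorem \ref{thm:boundary} are equalities.
\end{ex}

The inequality \eqref{GH} is a hypothesis in these theorems, as it is in \cite{Bu20}. For small $\e$ it is usually obtained from the Gehring-Hayman theorem \cite[Theorem 5.1]{BHK}, which covers a much larger class of densities. For our densities there is a direct argument, so the unconditional form of the uniformization theorem has a short proof too.

\begin{thm}\label{thm:GH}
Let $X$ be a geodesic $\delta$-hyperbolic space, $b \in \B(X)$ and $\e > 0$.
\begin{enumerate}
\item If $6\e\delta \leq \log 2$, then $\rho$ is a GH-density with constant $16$.
\item If $X$ is CAT$(-1)$ and $\e \leq 1$, then $\rho$ is a GH-density with constant $8$.
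\end{enumerate}
\end{thm}

Part (2), together with the two preceding theorems, recovers \cite[Theorem 1.10]{Bu20}. We do not revisit Butler's other application, which is to hyperbolic fillings.

\begin{rem}\label{rem:credit}
The plan of comparing both sides of Definition \ref{def:uniform}(2) with $\rho$ is that of \cite[Proposition 4.5]{BHK}. To carry it out for Busemann functions, the earlier proofs locate a center on the given geodesic with respect to the ideal point $\omega$ and then estimate $b$ along each half. Butler does this through ideal triangles, tripod maps and adapted parametrizations. He then uses the identification of the boundary to estimate $\dist(z,\p X_{\e})$, treats geodesics ending at $\omega$ separately, and reaches distance functions by gluing a ray to $X$. The closest predecessors of our argument are \cite[Section 4]{ZPR} and \cite[Section 4]{AJ24}. They find the center from Gromov products with $\omega$, and estimate $b$ by approximating $\omega$ along a ray or along one of V\"ais\"al\"a's roads.

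The proof of Theorem \ref{thm:uniform} below needs none of these constructions, and no Gromov product or point of $\p X$ enters its estimates. The crude first inequality in the display above leaves only the values of $b$ at three points to be compared. An inequality among three values passes to pointwise limits, so it need only be checked for distance functions.

We claim no novelty for that inequality (Lemma \ref{lem:three}) itself. It is a form of the standard fact that distance functions are roughly V-shaped along geodesics. Foertsch and Schroeder \cite{FS03} transfer this property to Busemann functions by taking limits, and a version for quasigeodesics is in \cite[Section 2]{GGH26}. Our contribution is the observation that this inequality, with elementary integration, suffices for Butler's theorems in full.
\end{rem}

Section \ref{sec:hyperbolic} contains what we need about hyperbolic spaces. Theorems \ref{thm:uniform} and \ref{thm:boundary} are proved in Section \ref{sec:uniformize}, and Theorem \ref{thm:GH} in Section \ref{sec:GH}. The entire proof of Theorem \ref{thm:uniform} consists of Sections \ref{subsec:three}, \ref{subsec:estimates} and \ref{subsec:uniform}.

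\section{Hyperbolic metric spaces}\label{sec:hyperbolic}

In this section $X$ is geodesic and $\delta$-hyperbolic, and $b \in \B(X)$ has basepoint $\omega$.

\subsection{Busemann functions on geodesics}\label{subsec:three}
The next lemma is the only use of hyperbolicity in the proof of Theorem \ref{thm:uniform}.

\begin{lem}\label{lem:three}
If $z$ lies on a geodesic from $x$ to $y$, then
\begin{equation}\label{three}
b(z) \leq \max\{b(x)-|xz|,\ b(y)-|yz|\} + 2\delta.
\end{equation}
\end{lem}

\begin{proof}
The inequality is preserved by adding a constant to $b$ and by pointwise limits. We may therefore assume that $b$ is the distance from a point $w \in X$. Join $w$ to $x$ and to $y$ by geodesics. Then $z$ is within $\delta$ of a point $p$ on one of them, say the one ending at $x$, and
\[
|zw| \leq |pw| + \delta = |xw| - |xp| + \delta \leq |xw| - |xz| + 2\delta. \qedhere
\]
\end{proof}

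\subsection{The Gromov boundary}\label{subsec:boundary}
The two lemmas here are standard (see \cite[Chapter 3]{BS07}), and we include proofs to keep the paper self-contained. The \emph{Gromov product} based at $b$ is
\[
(x|y)_{b} = \tfrac{1}{2}\bigl(b(x)+b(y)-|xy|\bigr).
\]
When $b$ is the distance from $o \in X$ we write $(x|y)_{o}$.

Let $\gamma:[0,l] \to X$ be a geodesic from $x$ to $y$. The numbers $b(x)-t$ and $b(y)-(l-t)$ have average $(x|y)_{b}$. They agree at $t_{0} = \frac{1}{2}(l+b(x)-b(y))$, which lies in $[0,l]$ because $b$ is $1$-Lipschitz. Hence their maximum is $(x|y)_{b}+|t-t_{0}|$. The Lipschitz property and Lemma \ref{lem:three} now give
\begin{equation}\label{V}
(x|y)_{b}+|t-t_{0}| \leq b(\gamma(t)) \leq (x|y)_{b}+|t-t_{0}|+2\delta.
\end{equation}

\begin{lem}\label{lem:delta}
For all $x,y,z \in X$ we have $(x|y)_{b} \geq \min\{(x|z)_{b},(z|y)_{b}\} - 3\delta$.
\end{lem}

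\begin{proof}
The point $\gamma(t_{0})$ is within $\delta$ of a point $p$ on a geodesic from $z$ to $x$ or to $y$. Applying \eqref{V} to that geodesic and to $\gamma$, we get
\[
\min\{(x|z)_{b},(z|y)_{b}\} \leq b(p) \leq b(\gamma(t_{0}))+\delta \leq (x|y)_{b}+3\delta. \qedhere
\]
\end{proof}

Fix $o \in X$. A sequence $\{x_{n}\}$ \emph{converges to infinity} if $(x_{m}|x_{n})_{o} \to \infty$ as $m,n \to \infty$, and two such sequences are \emph{equivalent} if $(x_{n}|y_{n})_{o} \to \infty$. Neither notion depends on $o$. The Gromov boundary $\p X$ is the set of equivalence classes, and a ray $\sigma$ determines the class of $\{\sigma(n)\}$. For $\xi,\zeta \in \p_{\omega}X$ one sets
\[
(\xi|\zeta)_{b} = \inf\liminf_{n \to \infty}\,(x_{n}|y_{n})_{b},
\]
the infimum being over all sequences $\{x_{n}\}$ and $\{y_{n}\}$ representing $\xi$ and $\zeta$. We call $\{x_{n}\}$ a \emph{$b$-sequence} if $(x_{m}|x_{n})_{b} \to \infty$ as $m,n \to \infty$.

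\begin{lem}\label{lem:relative}
The $b$-sequences are exactly the sequences representing points of $\p_{\omega}X$. Two of them represent the same point if and only if $(x_{n}|y_{n})_{b} \to \infty$.
\end{lem}

\begin{proof}
For $b \in \mathcal{D}(X)$ this is the definition. Otherwise let $\sigma$ be a ray defining $b$, take $o = \sigma(0)$, and normalize $b(o) = 0$. As $t \to \infty$, the product $(x|\sigma(t))_{o}$ increases to $\beta(x) := \frac{1}{2}(|xo|-b(x)) \geq 0$, and
\begin{equation}\label{change}
(x|y)_{b} = (x|y)_{o}-\beta(x)-\beta(y).
\end{equation}
So a $b$-sequence converges to infinity. Moreover $\beta$ is bounded on it: choosing $N$ with $(x_{m}|x_{N})_{b} \geq 0$ for $m \geq N$, we get $\beta(x_{m}) \leq (x_{m}|x_{N})_{o} \leq |x_{N}o|$. Conversely, by \eqref{change}, a sequence that converges to infinity with $\beta$ bounded is a $b$-sequence. The second assertion now follows from \eqref{change} as well.

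It remains to see that a sequence $\{x_{n}\}$ converging to infinity represents $\omega$ if and only if $\beta$ is unbounded on it. If it represents $\omega$, then $\beta(x_{n}) \geq (x_{n}|\sigma(n))_{o} \to \infty$. If $\beta(x_{n_{k}}) \to \infty$ along a subsequence, we apply Lemma \ref{lem:delta} twice to the points $x_{k},x_{n_{k}},\sigma(t),\sigma(k)$ and let $t \to \infty$. This gives
\[
(x_{k}|\sigma(k))_{o} \geq \min\{(x_{k}|x_{n_{k}})_{o},\ \beta(x_{n_{k}}),\ k\}-6\delta \to \infty,
\]
so the sequence represents $\omega$.
\end{proof}

\section{Uniformization}\label{sec:uniformize}

We now assume that $X$, $b$, $\omega$, $\e$ and $M$ are as in Theorem \ref{thm:uniform}.

\subsection{Estimates for the deformed metric}\label{subsec:estimates}
Let $\eta$ be a rectifiable curve from $x$ to $y$, parametrized by arclength. Since $b$ is $1$-Lipschitz,
\[
\rho(x)e^{-\e t} \leq \rho(\eta(t)) \leq \rho(x)e^{\e t}.
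\]
Integrating over $0 \leq t \leq |xy|$ yields, as in \cite[Lemma 4.2]{Bu20},
\begin{equation}\label{Harnack}
\rho(x)(1-e^{-\e|xy|}) \leq \e\, d_{\e}(x,y) \leq \e\,\ell_{\e}(\gamma) \leq \rho(x)(e^{\e|xy|}-1)
\end{equation}
for every geodesic $\gamma$ from $x$ to $y$. In particular $X$ and $X_{\e}$ have the same topology.

\begin{lem}\label{lem:distance}
For $x \in X$ and $u \in \p X_{\e}$ we have $\rho(x) \leq \e\, d_{\e}(x,u)$.
\end{lem}

\begin{proof}
Choose $x_{n} \in X$ with $d_{\e}(x_{n},u) \to 0$. Suppose that some subsequence is bounded in $X$. Then $\rho$ has a positive lower bound on it, so the first inequality of \eqref{Harnack} shows that it is Cauchy in $X$. By completeness it converges in $X$, and hence in $X_{\e}$, contradicting $u \notin X$. Thus $|xx_{n}| \to \infty$. Now put $y = x_{n}$ in the first inequality of \eqref{Harnack} and let $n \to \infty$.
\end{proof}

\subsection{Uniformity of geodesics}\label{subsec:uniform}

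\begin{proof}[Proof of Theorem \ref{thm:uniform}]
Let $\gamma:I \to X$ be any geodesic. Take $r \leq t \leq s$ in $I$, and let $x = \gamma(r)$, $z = \gamma(t)$, $y = \gamma(s)$. The last inequality of \eqref{Harnack}, applied from $x$ and from $y$, and then \eqref{three} give
\[
\e\min\{\ell_{\e}(\gamma|_{[r,t]}),\ell_{\e}(\gamma|_{[t,s]})\} \leq \min\{\rho(x)e^{\e|xz|},\rho(y)e^{\e|yz|}\} \leq e^{2\e\delta}\rho(z).
\]
Letting $r \to \inf I$ and $s \to \sup I$, we obtain
\begin{equation}\label{cone}
\e\min\{\ell_{\e}(\gamma|_{I_{\leq t}}),\ell_{\e}(\gamma|_{I_{\geq t}})\} \leq e^{2\e\delta}\rho(\gamma(t)).
\end{equation}

(1) There is a geodesic ray $\alpha$ with $\ell_{\e}(\alpha) < \infty$. Indeed, if $\omega \in X$ then there is a ray from $\omega$, and its $\ell_{\e}$-length is $\rho(\omega)/\e$. If $\omega \in \p X$ then there is a geodesic line, and one of its halves has finite $\ell_{\e}$-length by \eqref{cone}. The sequence $\{\alpha(n)\}$ is Cauchy in $X_{\e}$. It does not converge in $X$, so it does not converge in $X_{\e}$.

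(2) By \eqref{cone} and Lemma \ref{lem:distance}, the second condition of Definition \ref{def:uniform} holds with constant $e^{2\e\delta}$. By \eqref{GH} we have $\ell_{\e}(\gamma|_{[r,s]}) \leq Md_{\e}(\gamma(r),\gamma(s))$. Letting $r \to \inf I$ and $s \to \sup I$ gives the first condition with constant $M$, whether $\ell_{\e}(\gamma)$ is finite or infinite.

(3) If $b \in \mathcal{D}(X)$, integration along a geodesic from $\omega$ gives $d_{\e}(\omega,x) \leq \rho(\omega)/\e$ for all $x$. If $b$ is a Busemann function of a ray $\sigma$, then $b(\sigma(t)) = b(\sigma(0))-t$. So \eqref{Harnack} gives $\e\, d_{\e}(\sigma(t),\sigma(0)) \geq \rho(\sigma(0))(e^{\e t}-1) \to \infty$.
\end{proof}

\subsection{Identifying the boundary}\label{subsec:identify}
Put $q(x,y) = e^{-\e(x|y)_{b}}$, so that $q(x,x) = \rho(x)$. For a geodesic $\gamma:[0,l] \to X$ from $x$ to $y$, and $t_{0}$ as in \eqref{V}, we have
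\[
\e\int_{0}^{l} q(x,y)e^{-\e|t-t_{0}|}\,dt = 2q(x,y)-\rho(x)-\rho(y).
\]
Hence \eqref{V} gives
\begin{equation}\label{length}
\e\,\ell_{\e}(\gamma) \leq 2q(x,y)-\rho(x)-\rho(y) \leq e^{2\e\delta}\e\,\ell_{\e}(\gamma).
\end{equation}
This uses neither completeness nor \eqref{GH}. Combining it with \eqref{GH}, we find that for all $x,y \in X$,
\begin{equation}\label{distance}
\e\, d_{\e}(x,y) \leq 2q(x,y)-\rho(x)-\rho(y) \leq \Lambda\e\, d_{\e}(x,y).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:boundary}]
We first show that $\{x_{n}\}$ converges to a point of $\p X_{\e}$ if and only if it is a $b$-sequence, that is, if and only if $q(x_{m},x_{n}) \to 0$. If it converges to a point of $\p X_{\e}$, then $\rho(x_{n}) \to 0$ by Lemma \ref{lem:distance}, and so $q(x_{m},x_{n}) \to 0$ by \eqref{distance}. Conversely, a $b$-sequence is Cauchy in $X_{\e}$ by \eqref{distance}. Its limit is not in $X$, because $\rho(x_{n}) = q(x_{n},x_{n}) \to 0$ while $\rho$ is positive and continuous on $X_{\e}$.

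Now let $\{x_{n}\}$ and $\{y_{n}\}$ be $b$-sequences with limits $u,v \in \p X_{\e}$. As $\rho$ tends to zero along both, \eqref{distance} gives
\begin{equation}\label{limit}
d_{\e}(u,v) \leq \frac{2}{\e}\limsup_{n \to \infty} q(x_{n},y_{n}) \leq \Lambda\, d_{\e}(u,v).
\end{equation}
Thus $u = v$ if and only if $(x_{n}|y_{n})_{b} \to \infty$. By Lemma \ref{lem:relative}, the map $\varphi$ is well defined and injective, and by the first paragraph it is onto. Finally, $e^{-\e(\xi|\zeta)_{b}}$ is by definition the supremum of $\limsup q(x_{n},y_{n})$ over all representatives of $\xi$ and $\zeta$. Taking this supremum in \eqref{limit} finishes the proof.
\end{proof}

\section{Gehring-Hayman densities}\label{sec:GH}

In this last section $X$ is any geodesic $\delta$-hyperbolic space, and we no longer assume \eqref{GH}. We keep the notation $q$ of Section \ref{subsec:identify}. The following criterion is a streamlined form of Butler's argument for CAT$(-1)$ spaces \cite[Corollary 4.8 and Proposition 4.11]{Bu20}.

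\begin{prop}\label{prop:criterion}
Suppose that there is $C \geq 1$ such that
\begin{equation}\label{chain}
q(x_{0},x_{n}) \leq C\sum_{i=1}^{n}q(x_{i-1},x_{i})
\end{equation}
for all $n \geq 1$ and all $x_{0},\dots,x_{n} \in X$. Then $\rho$ is a GH-density with constant $8C$.
\end{prop}

\begin{proof}
Let $\gamma$ be a geodesic from $x$ to $y$, and let $\eta$ be any curve from $x$ to $y$ with finite length $\lambda$ in $X$. If $\e\lambda \leq 1$, then $\rho$ is within a factor $e$ of $\rho(x)$ on both curves. Since $|xy| \leq \lambda$, we get $\ell_{\e}(\gamma) \leq e^{2}\ell_{\e}(\eta) \leq 8\ell_{\e}(\eta)$.

Otherwise cut $\eta$ into $n = \lceil\e\lambda\rceil$ consecutive pieces $\eta_{i}$ of equal length $s$, with endpoints $x_{i-1}$ and $x_{i}$. Then $\frac{1}{2} \leq \e s \leq 1$, so $e^{\e s} \leq 4\e s$. For each point $p$ of $\eta_{i}$ the Lipschitz property gives $(x_{i-1}|x_{i})_{b} \geq b(p)-s$, and hence $q(x_{i-1},x_{i}) \leq 4\e s\rho(p)$. Averaging over $\eta_{i}$ gives $q(x_{i-1},x_{i}) \leq 4\e\,\ell_{\e}(\eta_{i})$. By \eqref{length} and \eqref{chain},
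\[
\e\,\ell_{\e}(\gamma) \leq 2q(x,y) \leq 8C\e\,\ell_{\e}(\eta).
\]
Taking the infimum over $\eta$ proves \eqref{GH}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:GH}]
(1) We prove \eqref{chain} with $C = 2$ by the classical induction used to construct visual metrics (see \cite{Fr37} and \cite[Chapitre 7]{GdH90}). The case $n = 1$ is trivial. For $n \geq 2$ put $q_{i} = q(x_{i-1},x_{i})$ and $S = \sum q_{i}$. Choose $k$ so that $\sum_{i<k}q_{i}$ and $\sum_{i>k}q_{i}$ are both at most $S/2$. By induction $q(x_{0},x_{k-1}) \leq S$ and $q(x_{k},x_{n}) \leq S$; when $k = 1$ or $k = n$, the corresponding bound follows instead from $q(x,x) \leq q(x,y)$. Also $q_{k} \leq S$. Two applications of Lemma \ref{lem:delta} give
\[
q(x_{0},x_{n}) \leq e^{6\e\delta}S \leq 2S.
\]

(2) Any four points of a CAT$(-1)$ space satisfy
\[
e^{-(x|z)_{w}} \leq e^{-(x|y)_{w}}+e^{-(y|z)_{w}}
\]
by \cite[Proposition 3.3.4]{DSU17}. As in \cite[Lemma 4.10]{Bu20}, adding constants and taking pointwise limits lets us replace $w$ by $b$. Since $t \mapsto t^{\e}$ is increasing and subadditive for $\e \leq 1$, it follows that $q(x,z) \leq q(x,y)+q(y,z)$. So \eqref{chain} holds with $C = 1$.

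In both cases Proposition \ref{prop:criterion} completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AJ24}
V.~Allu and A.~P. Jose, \emph{Uniformization of intrinsic Gromov hyperbolic spaces with Busemann functions}, arXiv:2408.01412.

\bibitem{BHK}
M.~Bonk, J.~Heinonen and P.~Koskela, \emph{Uniformizing Gromov hyperbolic spaces}, Ast\'erisque \textbf{270} (2001).

\bibitem{Bu20}
C.~Butler, \emph{Uniformizing Gromov hyperbolic spaces with Busemann functions}, arXiv:2007.11143.

\bibitem{BS07}
S.~Buyalo and V.~Schroeder, \emph{Elements of asymptotic geometry}, EMS Monographs in Mathematics, European Mathematical Society, 2007.

\bibitem{DSU17}
T.~Das, D.~Simmons and M.~Urba\'nski, \emph{Geometry and dynamics in Gromov hyperbolic metric spaces}, Mathematical Surveys and Monographs 218, American Mathematical Society, 2017.

\bibitem{FS03}
T.~Foertsch and V.~Schroeder, \emph{Products of hyperbolic metric spaces}, Geom. Dedicata \textbf{102} (2003); arXiv:math/0207296.

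\bibitem{Fr37}
A.~H. Frink, \emph{Distance functions and the metrization problem}, Bull. Amer. Math. Soc. \textbf{43} (1937), 133--142.

\bibitem{GGH26}
S.-J. Gao, C.-Y. Guo and M.~He, \emph{Uniformizing non-proper Gromov hyperbolic spaces}, arXiv:2608.29670.

\bibitem{GdH90}
\'E.~Ghys and P.~de~la Harpe (eds.), \emph{Sur les groupes hyperboliques d'apr\`es Mikhael Gromov}, Progress in Mathematics 83, Birkh\"auser, 1990.

\bibitem{ZPR}
Q.~Zhou, S.~Ponnusamy and A.~Rasila, \emph{Busemann functions and uniformization of Gromov hyperbolic spaces}, arXiv:2008.01399.

\end{thebibliography}

\end{document}
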